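# The clouds of an exclusion process with random particle rates form a Poisson process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact law of the cloud decomposition of the semi-infinite exclusion process with i.i.d. particle jump rates. We assume only that the potential is unbounded above and that not every particle drifts to the left. The clouds are then the points of an explicit Poisson process, up to finitely many ties. As a consequence, we extend the Sinai-regime limit theorems of Menshikov, Popov and Wade to all two-sided strictly stable domains of attraction, subject to a mild condition on the total jump rate. Their ellipticity and ladder height assumptions are not needed. We also obtain joint limit laws and second-order asymptotics, a necessary and sufficient condition for their identification of clouds with potential wells, and cloud asymptotics in the Kesten–Kozlov–Spitzer regime.

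## 1. Introduction

### 1.1 The model

Particles occupy sites $X_1(t)<X_2(t)<\cdots$ of $\mathbb Z$. Particle $i$ attempts to jump one site left at rate $a_i$ and one site right at rate $b_i$. Jumps to occupied sites are suppressed. The environment $\omega=(\omega_i)_{i\ge1}$ consists of i.i.d. copies $\omega_i=(a_i,b_i)$ of a pair $(a,b)$ with law $\mu$ on $(0,\infty)^2$.

No bound on the rates is needed to construct the process. Almost surely, in each bounded time interval infinitely many particles attempt no jump, and these cut the system into finite pieces.

The *gaps* are $\eta_n=X_{n+1}-X_n-1$, with $\eta_0=\infty$. For fixed $\omega$, a (stable) *cloud* is an interval of labels whose internal gaps are tight in time and whose bounding gaps tend to infinity in probability. Write $S_k$ and $s_k$ for the size and speed of the $k$th cloud, and $v_n$ for the speed of particle $n$.

The *potential* is the random walk $V_n=\sum_{i\le n}\log(a_i/b_i)$. Let $0=T_0<T_1<\cdots$ be its strict ascending ladder epochs, and put $H=V_{T_1}$. The depth of the $m$th ladder excursion is
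$$d_m=V_{T_{m-1}}-\min_{T_{m-1}\le j<T_m}V_j .$$
Let $h_1<h_2<\cdots$ list the epochs $T_m$, $m\geq 1$, for which $d_{m+1}>\max_{i\le m}d_i$. Up to finitely many terms and a shift of index, the intervals $(h_k,h_{k+1}]$ are the *record wells* of [1].

### 1.2 Previous results

Finite systems were solved in [2], and semi-infinite systems forming a single cloud were studied in [3]. To our knowledge, the best results in random environment are those of Menshikov, Popov and Wade [1]. Their main theorem [1, Theorem 1.4] assumes that $\log(a/b)$ has mean $0$ and variance $\sigma^2>0$, and also:

* **(UE)** $\varepsilon_0\le a,b\le\varepsilon_0^{-1}$ a.s., for some $\varepsilon_0>0$;
* **(LH)** $\mathbb P(H<y)=O(y^{\delta})$ as $y\downarrow0$, for some $\delta>0$.

It has four conclusions.

1. There are infinitely many finite clouds, independent of the initial configuration. All but finitely many are record wells.
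2. Almost surely, $s_k=-\exp(-e^{k(1+o(1))})$.
3. The ratios $\log|s_{k+1}|/\log|s_k|$ are asymptotically i.i.d. with tail $1/y$, $y\geq1$.
4. $\sigma^2S_k/\log^2|s_k|\Rightarrow Y$, where
$$\mathbb P(Y>y)=2\sum_{m\ge1}(-1)^{m+1}e^{-\pi^2m^2y/8}.\tag{1.1}$$

They also prove a limit law for $n^{-1/2}\log|v_n|$. When $\mathbb E\log(a/b)>0$, $\mathbb P(a<b)>0$ and (UE) holds, they prove $v_n=-n^{-1/\kappa+o(1)}$, where $\kappa>0$ solves $\mathbb E(b/a)^\kappa=1$. They do not identify the clouds in that regime [1, Theorem 1.8 and Remarks 1.9].

### 1.3 New results

Our standing assumption involves no moments:
$$\sup_nV_n=\infty\ \text{ a.s.},\qquad \mathbb P(a\le b)>0.\tag{H}$$
Put
$$y_n=e^{-V_n},\qquad A_n=\sum_{i=1}^n\frac{y_{i-1}}{a_i},\qquad \operatorname{sl}(i,j)=\frac{y_j-y_i}{A_j-A_i}.$$
Let $\tau_0=0$, and let $\tau_k$ be the smallest $j>\tau_{k-1}$ that minimises $\operatorname{sl}(\tau_{k-1},j)$. These are the indices at which the points $(A_n,y_n)$ touch their greatest convex minorant.

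**Theorem 1 (all clouds).** *Assume (H). For almost every $\omega$, all the $\tau_k$ exist. For every initial configuration, the clouds are exactly the intervals $(\tau_{k-1},\tau_k]$. For $n$ in this interval, $X_n(t)/t\to s_k=\operatorname{sl}(\tau_{k-1},\tau_k)$ a.s., and $s_1\le s_2\le\dots<0$.*

A *word* $w$ is a finite sequence of rate pairs, of length $|w|$. The quantities $V_j,y_j,A_j$ make sense for words. Let $\mathcal W$ be the set of words with $V_{|w|}>0$, and on $\mathcal W$ define
$$u(w)=\frac{A_{|w|}}{1-y_{|w|}}.$$
If $i<j$ and $V_j>V_i$, then
$$\frac{-1}{\operatorname{sl}(i,j)}=u(\omega_{i+1}\cdots\omega_j)=\frac{\sum_{l=i+1}^{j}a_l^{-1}e^{V_i-V_{l-1}}}{1-e^{V_i-V_j}}.\tag{1.2}$$
Let $\mathbf w_k$ be the word of rates of the $k$th cloud, and put $U_k=u(\mathbf w_k)=1/|s_k|$.

On $\{V_n>0\}$, let $\mathbf w_n^*$ be the cyclic rotation of $\omega_1\cdots\omega_n$ that maximises $u$, chosen uniformly in case of ties. Put $U_n^*=u(\mathbf w_n^*)$. Define a measure $\Psi$ on $\mathcal W$ and a function $\Lambda$ by
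$$\Psi=\sum_{n\ge1}\frac1n\,\mathbb P(V_n>0,\ \mathbf w_n^*\in\cdot\,),\qquad \Lambda(t)=\Psi(u\le t).$$

**Theorem 2 (exact law).** *Assume (H).*

*(a) For all $t>0$, $\Lambda(t)<\infty$ and $\mathbb P(U_1>t)=e^{-\Lambda(t)}$.*

*(b) Given $\mathbf w_1,\dots,\mathbf w_k$ with $U_k=t$, the word $\mathbf w_{k+1}$ has the law of $\mathbf w_1$ conditioned on $U_1\ge t$.*

*(c) Let $\Pi$ be a Poisson process on $\mathcal W$ with intensity $\Psi$. Concatenate its points in increasing order of $u$, breaking ties at random. The result is an i.i.d. environment with law $\mu$. In it, each point $w\in\Pi$ is a union of clouds of speed $-1/u(w)$. Almost surely, all but finitely many points are single clouds, and $s_k<s_{k+1}$ for all large $k$.*

*(d) If $\mu$ gives zero mass to every straight line, then $\{\mathbf w_k\}$ is exactly a Poisson process with intensity $\Psi$. In particular, the numbers of clouds of sizes $n=1,2,\dots$ are independent Poisson variables with means $\mathbb P(V_n>0)/n$.*

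*(e) In general, on a suitable probability space there are a rate-one Poisson process $\Gamma_1<\Gamma_2<\cdots$ and a finite random integer $J\ge0$ with $\Lambda(U_k)=\Gamma_{k-J}+o(1)$ a.s. Hence*
$$\frac{\Lambda(U_k)-k}{\sqrt k}\Rightarrow N(0,1),\qquad \limsup_{k\to\infty}\frac{\pm(\Lambda(U_k)-k)}{\sqrt{2k\log\log k}}=1\ \text{ a.s.}\tag{1.3}$$

For example, let $a$ and $b$ be independent with a common continuous law. Then the number of clouds of size $n$ is Poisson with mean $1/(2n)$, whatever that law is.

For the Sinai regime, we replace all the hypotheses of [1] by the following.

**(S)** For some $c_n>0$ we have $V_n/c_n\Rightarrow Z_1$, where $Z$ is a strictly $\alpha$-stable Lévy process, $0<\alpha\le2$, and $\rho=\mathbb P(Z_1>0)\in(0,1)$. Moreover, $n\,\mathbb P(|\log(a+b)|>\varepsilon c_n)\to0$ for every $\varepsilon>0$.

This holds, for instance, if $\mathbb E\log^2a+\mathbb E\log^2b<\infty$ and $\log(a/b)$ is centred and non-degenerate. Condition (S) implies (H), by the zero–one law.

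Put $\gamma=\alpha\rho$ and $g(x)=\min\{n\ge1:c_n\ge x\}$. For a càdlàg function $f$ on $[0,1]$, let
$$\mathcal D(f)=\max\Big\{\sup_{s\le t}\,(f(s)-f(t)),\ \sup f-\inf f-f(1)\Big\}.$$
Let $\Delta$ have the law of $\mathcal D(Z)$ given $Z_1>0$, and put $Y=\Delta^{-\alpha}$. We have $\Delta>0$ a.s., because $Z$ takes negative values immediately.

**Theorem 3 (Sinai regime).** *Assume (S), and write $L_k=\log(1/|s_k|)$.*

*(a) The function $x\mapsto\mathbb P(L_1>x)$ is regularly varying with index $-\gamma$, and as $x\to\infty$*
$$\Lambda(e^x)=\sum_{n\le g(x)}\frac{\mathbb P(V_n>0)}n+\rho\,\mathbb E\log Y+o(1).\tag{1.4}$$
*Almost surely, $s_k=-\exp(-e^{(1+o(1))k/\gamma})$.*

*(b) As $k\to\infty$, any fixed number of consecutive pairs $\big(L_{k+1}/L_k,\ S_{k+1}/g(L_{k+1})\big)$ converge jointly in law to i.i.d. copies of $(\Theta,Y)$. Here $\Theta$ is independent of $Y$, and $\mathbb P(\Theta>z)=z^{-\gamma}$ for $z\ge1$.*

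*(c) $c_n^{-1}\log(1/|v_n|)\Rightarrow G^{-1/\alpha}$, where for $\beta>0$*
$$\mathbb Ee^{-\beta G}=\exp\Big(-\rho\int_0^\infty(1-e^{-\beta t})\,\mathbb P(Y>t)\,\frac{dt}t\Big).$$

*(d) If $\log(a/b)$ has mean $0$ and finite variance $\sigma^2$, take $c_n=\sigma\sqrt n$. Then $\gamma=1$, $g(x)\sim x^2/\sigma^2$, and $Y$ has the law (1.1). Moreover, (1.3) holds with $\log\log(1/|s_k|)$ in place of $\Lambda(U_k)$.*

Thus conclusions 2–4 of [1] need neither (UE) nor (LH). The joint law in (b) and the fluctuation results in (d) are new even under the hypotheses of [1]. The identification of clouds with record wells does require a ladder height condition, and we find the optimal one.

**Theorem 4 (wells).** *Assume (UE), and that $\log(a/b)$ is centred and non-degenerate. If*
$$\mathbb E\log^+\log^+(1/H)<\infty,\tag{1.5}$$
*then a.s. the sets $\{\tau_k\}$ and $\{h_k\}$ have finite symmetric difference. If (1.5) fails, then a.s. infinitely many $h_k$ are not cloud boundaries.*

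Condition (1.5) is much weaker than (LH), but it can fail. For example, take $a=1/b=e^{\xi/2}$ with $\mathbb P(\xi=\pm\exp(-e^j))=3/(\pi j)^2$ for $j\ge1$, and note that $H=V_1$ when $V_1>0$.

For the Kesten–Kozlov–Spitzer regime, assume that $\log(b/a)$ is non-arithmetic and that, for some $\kappa>0$,
$$\mathbb E(b/a)^\kappa=1,\qquad\mathbb E\big[(b/a)^\kappa\log^+(b/a)\big]<\infty,\qquad\mathbb Ea^{-\kappa}<\infty.$$
Then $V_n\to\infty$, $\mathbb ET_1<\infty$, and (H) holds. The Kesten–Goldie theorem [13, Theorem 4.1] gives $\mathbb P(A_\infty>t)\sim C_0t^{-\kappa}$ with $0<C_0<\infty$.

**Theorem 5 (Kesten–Kozlov–Spitzer regime).** *Under these assumptions, put $C_1=C_0(1-\mathbb Ee^{-\kappa H})$. Then $\mathbb P(U_1>t)\sim C_1t^{-\kappa}$, and (1.3) holds with $\kappa\log(1/|s_k|)$ in place of $\Lambda(U_k)$. The ratios $s_k/s_{k+1}$ are asymptotically i.i.d. with tail $z^{-\kappa}$, $z\ge1$. For $z>0$,*
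$$\mathbb P\big(n^{1/\kappa}|v_n|\ge z\big)\to\exp(-C_1z^\kappa/\mathbb ET_1).$$

**Sources of ideas.** The speed formula for an isolated stable block is from [2]. A concave majorant describes the clouds of a different, finite model with elastic collisions in [4]. The truncation in Section 2 adapts the "infinite pressure" device of [1].

Theorem 2 is modelled on the Poisson description of the concave majorant of a random walk; see Spitzer [6] and Abramson–Pitman [7]. That theory does not apply here, since the increments of $(A_n,y_n)$ are not exchangeable and the slope of a word changes when it is rotated. We use periodic orbits of affine maps instead.

The quantity $U_n^*$ appears as an inverse velocity on a ring in the work of Juhász, Santen and Iglói [5], who argued heuristically for a Fréchet law in that setting. Our control of ties uses Erdős's antichain argument [8].

Below, $C$ and $c$ denote positive constants that may change from line to line.

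## 2. Proof of Theorem 1

**The minorant exists.** By (H), $\inf_j\operatorname{sl}(0,j)<0$. Since $y_j>0$, we have $\liminf_j\operatorname{sl}(0,j)\ge-1/A_\infty$. So the infimum is attained if $A_\infty=\infty$.

The event $\{A_\infty<\infty\}$ has probability $0$ or $1$. Suppose it has probability $1$. If the infimum is not attained, then $\operatorname{sl}(0,j)>-1/A_\infty$ for all $j\ge1$. With $R_j=(A_\infty-A_j)/y_j$, this says that $R_j<R_0$ for all $j\ge1$. But $R_j$ is the variable $A_\infty$ of the environment shifted by $j$, so $(R_j)$ is stationary and ergodic. Such a sequence a.s. returns to $[R_0,\infty)$.

Hence $\tau_1$ exists a.s. Applying this to every shift of $\omega$ shows that all the $\tau_k$ exist.

Put $s_k=\operatorname{sl}(\tau_{k-1},\tau_k)<0$. By minimality, $s_k\le s_{k+1}$. So the polygon through the points $(A_{\tau_k},y_{\tau_k})$ is convex and strictly decreasing, and all other points $(A_n,y_n)$ lie strictly above it. In particular, each $\tau_k$ is a strict ladder epoch.

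**Two standard facts.** Regard the gaps as queues of holes. A left jump of particle $n$ moves a hole from gap $n-1$ to gap $n$, and a right jump does the reverse.

First, running two systems with the same clocks preserves the coordinatewise order of their gaps. Indeed, a move made only by the larger system takes a hole from a gap that is empty in the smaller one. The order is also preserved if the smaller system has fewer arrivals from outside, or extra departures to the outside.

Second, consider an isolated system of particles $i+1,\dots,j$ with positive rates $a'_n,b'_n$, except that $b_j'=0$ is allowed. Suppose that $r_i=r_j=1$, that $r_n\in(0,1)$ for $i<n<j$, and that $b'_nr_n-a'_nr_{n-1}$ is the same for all $n\in(i,j]$. These are the traffic equations of the network. By Jackson's theorem [9], the internal gaps form an irreducible positive recurrent chain whose stationary law has $\mathbb P(\eta_n\ge l)=r_n^l$.

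Straight lines give solutions of these equations. We have $b_n/y_n=a_n/y_{n-1}=1/(A_n-A_{n-1})$. So if $\ell$ is an affine function of slope $v$, then
$$r_n=\ell(A_n)/y_n\quad\text{satisfies}\quad b_nr_n-a_nr_{n-1}=v.\tag{2.1}$$

**Upper bound.** Fix $k$. Let $\ell$ be the line containing the $k$th segment of the polygon, and define $r_n$ by (2.1). Then $r_{\tau_{k-1}}=r_{\tau_k}=1$, and $r_n\in(0,1)$ in between. Isolating the block $(\tau_{k-1},\tau_k]$ amounts to making its two bounding gaps infinite. Its true internal gaps are therefore dominated by a positive recurrent chain with parameters $r_n$.

**Lower bound.** Let $0<\varepsilon<y_{\tau_k}$, and put $r_n^\varepsilon=(\ell(A_n)-\varepsilon)/y_n$. Then $r_n^\varepsilon<1$ for all $n\ge0$, and $r_n^\varepsilon>0$ for $n\le\tau_k$. Since $\ell(A_n)\le y_n$ and $\inf_ny_n=0$, there is a first index $M>\tau_k$ with $r_M^\varepsilon\le0$.

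Consider particles $1,\dots,M$ alone, with three rates changed:
$$a_1'=a_1r_0^\varepsilon\le a_1,\qquad b_M'=0,\qquad a_M'=|s_k|/r_{M-1}^\varepsilon\ge a_M.$$
The last inequality follows from (2.1) at $n=M$. This system has fewer arrivals and more departures, so its gaps are dominated by the true gaps. By (2.1), it is positive recurrent with parameters $r_1^\varepsilon,\dots,r_{M-1}^\varepsilon$.

**Conclusion.** Let $\varepsilon\downarrow0$. For $\tau_{k-1}\le n\le\tau_k$ and $l\in\mathbb N$, the two bounds give
$$\mathbb P_\omega(\eta_n(t)\ge l)\to r_n^l,\qquad\frac1t\int_0^t\mathbf 1\{\eta_n(s)>0\}\,ds\to r_n\quad\text{a.s.}$$
The first limit shows that the block is a cloud. The process
$$X_n(t)-\int_0^t\big(b_n\mathbf 1\{\eta_n(s)>0\}-a_n\mathbf 1\{\eta_{n-1}(s)>0\}\big)\,ds$$
is a martingale with predictable quadratic variation at most $(a_n+b_n)t$, so it is $o(t)$ a.s. Hence, for $n$ in the block, $X_n(t)/t\to b_nr_n-a_nr_{n-1}=s_k$. ∎

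## 3. Proof of Theorem 2

### 3.1 The Markov property

Call $w\in\mathcal W$ *stable* if $A_j+u(w)y_j>u(w)$ for all $0<j<|w|$. Let $\nu$ be the restriction of $\sum_{n\ge1}\mu^{\otimes n}$ to stable words, and put $q(t)=\mathbb P(U_1>t)$.

We have $q(t)>0$ for every $t$. Indeed, choose $K$ with $\mathbb P(a\le\min(b,K))>0$. If the first $n$ letters all satisfy this inequality, then $U_1\ge A_n\ge n/K$.

By definition, $U_1\ge t$ if and only if $A_j+ty_j\ge t$ for all $j$. Write $\omega=w\omega'$, where $w\in\mathcal W$ has length $n$, and put $t=u(w)$. Since $A_n+ty_n=t$,
$$A_{n+j}+ty_{n+j}-t=y_n\big(A_j(\omega')+t\,y_j(\omega')-t\big).$$
Hence $w$ is the first cloud word if and only if $w$ is stable and $U_1(\omega')\ge u(w)$. In that case, the later cloud words are those of $\omega'$. By induction and independence of the letters, $(\mathbf w_1,\dots,\mathbf w_k)$ has law
$$\nu(dw_1)\cdots\nu(dw_k)\,\mathbf 1\{u(w_1)\le\dots\le u(w_k)\}\,q(u(w_k)-).\tag{3.1}$$
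So, given the past and $U_k=t$, the next word has law
$$\mathbf 1\{u(w)\ge t\}\,\frac{q(u(w)-)}{q(t-)}\,\nu(dw).\tag{3.2}$$
Comparing with the case $k=1$ of (3.1) proves (b).

That case also shows that the image $\bar\nu$ of $\nu$ under $u$ is the hazard measure $\mathbb P(U_1\in dt)/q(t-)$. Let $\bar\nu^c$ be its diffuse part, and let $p(t)=\bar\nu(\{t\})<1$. The usual formula for a survival function in terms of its hazard measure gives
$$q(t)=\exp(-\bar\nu^c(0,t])\prod_{t'\le t}(1-p(t')).\tag{3.3}$$

### 3.2 A cycle lemma

Associate with the letter $(a,b)$ the map $z\mapsto(az-1)/b$. Applying the maps of the first $j$ letters of a word, in order, sends $z$ to $(z-A_j)/y_j$. So for $w\in\mathcal W$ of length $n$, the number $u(w)$ is the unique fixed point of the full composition. Its orbit is
$$z_j=\frac{u(w)-A_j}{y_j},\qquad z_0=z_n=u(w).$$
Let $w^{(j)}$ be the rotation of $w$ that begins with letter $j+1$. Its composition fixes $z_j$, so $u(w^{(j)})=z_j$. Also, $w$ is stable if and only if $z_j<z_0$ for all $0<j<n$.

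Suppose that $z_0=\max_jz_j$, and that exactly $m$ indices in $\{1,\dots,n\}$ attain this maximum. Cut $w$ at these indices. Each piece fixes $z_0>0$, so its terminal values $A,y$ satisfy $z_0(1-y)=A>0$. Each piece therefore lies in $\mathcal W$, is stable, and has $u=z_0$. Conversely, every concatenation of $m$ stable words with a common value of $u$ arises in this way, and its pieces are unique.

The measure $\mu^{\otimes n}$ is invariant under rotation. Hence, on words of length $n$, the density of $\Psi$ with respect to $\mu^{\otimes n}$ is $1/m$ on the words just described and $0$ elsewhere. Let $\nu_t$ be the restriction of $\nu$ to $\{u=t\}$, and identify a tuple of words with its concatenation. By Fubini's theorem,
$$\Psi=\nu+\sum_{t:\,p(t)>0}\ \sum_{m\ge2}\frac1m\,\nu_t^{\otimes m}.\tag{3.4}$$
So the image of $\Psi$ under $u$ has diffuse part $\bar\nu^c$ and atoms
$$\lambda(t)=\sum_{m\ge1}\frac{p(t)^m}m=-\log(1-p(t)).$$
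Together with (3.3), this proves (a).

### 3.3 Ties are rare

**Lemma 6.** $\sum_t\lambda(t)^2<\infty$. *Consequently, $\Psi-\nu$ is a finite measure, and $\lambda(t)\to0$ as $t\to\infty$.*

*Proof.* Put $\lambda_n(t)=\mathbb P(V_n>0,\,U_n^*=t)$. We claim that $\sup_t\lambda_n(t)\le Cn^{-1/2}$.

Fix $e\in\{0,1\}$. In the word $w=\omega_1\cdots\omega_n$, pair the positions $(j+1,j+2)$ for $0\le j\le n-2$ with $j\equiv e\pmod2$. The rotations $w^{(i)}$ with $0\le i<n$ and $i\equiv e$ split no pair. Condition on the unpaired letters and on the unordered contents of the pairs. This fixes $V_n$, which we may suppose is positive.

The two-letter word $(a,b)(a',b')$ has $A_2=(a'+b)/(aa')$, and its value of $y_2$ does not depend on the order of the letters. Swapping such a pair therefore changes every $u(w^{(i)})$ with $i\equiv e$ by a positive multiple of $(b'-a')-(b-a)$.

Let $N$ be the number of pairs whose letters have different drifts $b-a$. The orders of these pairs are $N$ independent fair bits. When the bits are suitably labelled, $\max_{i\equiv e}u(w^{(i)})$ is strictly increasing in each of them. Its level sets are thus antichains. By Sperner's theorem, each has conditional probability at most
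$$2^{-N}\binom N{\lfloor N/2\rfloor}\le C(N+1)^{-1/2}.$$
By (H), the drift $b-a$ is not a.s. constant. So $N$ is binomial, with at least $n/2-1$ trials and a fixed positive success probability. Hence $\mathbb E(N+1)^{-1/2}\le Cn^{-1/2}$. Summing over the two values of $e$ proves the claim.

Since $\lambda=\sum_n\lambda_n/n$ and $\sum_t\lambda_n(t)\le1$,
$$\sum_t\lambda(t)^2\le\sum_{n,m\ge1}\frac C{nm\sqrt{\max(n,m)}}<\infty.$$
Finally, $p=1-e^{-\lambda}$. So the total mass of $\Psi-\nu$ is $\sum_t(\lambda(t)-p(t))\le\frac12\sum_t\lambda(t)^2$. ∎

### 3.4 The Poisson representation

Order the points of $\Pi$ as in (c), and cut each one into its stable pieces. We show that the resulting list of words has the law (3.1).

Fix an atom $t$ of $\bar\nu$. By (3.4), the total number of pieces with $u=t$ has generating function
$$\exp\Big(\sum_{m\ge1}\frac{p(t)^m}m(z^m-1)\Big)=\frac{1-p(t)}{1-p(t)z},$$
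so it is geometric. Given this number, the pieces are i.i.d. with law $\nu_t/p(t)$. Thus the list at level $t$ *begins* with $w_1,\dots,w_j$ with weight $\nu_t(dw_1)\cdots\nu_t(dw_j)$. It *consists* of these words with the same weight multiplied by $1-p(t)$.

Away from the atoms, $\Pi$ is a Poisson process with intensity $\nu$, whose $u$-values are distinct and have intensity $\bar\nu^c$. All these parts of $\Pi$ are independent. So the first $k$ words, in non-decreasing order of $u$, carry the weight $\nu(dw_1)\cdots\nu(dw_k)$ multiplied by
$$\exp(-\bar\nu^c(0,t))\prod_{t'<t}(1-p(t'))=q(t-),\qquad t=u(w_k).$$
This factor accounts for the absence of any other words below level $t$. We have obtained (3.1).

The list therefore has the law of $(\mathbf w_k)_{k\ge1}$. Its concatenation is an i.i.d. environment, and its entries are the cloud words of that environment.

By Lemma 6, only finitely many points of $\Pi$ are cut. The expected number of unordered pairs of points with equal $u$ is $\frac12\sum_t\lambda(t)^2<\infty$. This proves (c).

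For (d), fix $t$ and the first $n-1$ letters of $w$. The equation $u(w)=t$ reads
$$(A_{n-1}-t)\,a_n+t\,y_{n-1}b_n+y_{n-1}=0,$$
which confines $(a_n,b_n)$ to a line. So $p\equiv0$, $\Psi=\nu$, and no point is cut. Also $\Psi(|w|=n)=\mathbb P(V_n>0)/n$.

For (e), realise the ordered $u$-values of $\Pi$ as $t_j=\inf\{t:\Lambda(t)\ge\Gamma_j\}$. By (a), each $t_j$ is finite and $t_j\to\infty$. Moreover, $0\le\Lambda(t_j)-\Gamma_j\le\lambda(t_j)\to0$. If $J$ is the total number of cuts, then $U_k=t_{k-J}$ for all large $k$. Since $\Gamma_k-\Gamma_{k-J}=O(\log k)$ a.s., the classical limit theorems for $\Gamma_k$ give (1.3). ∎

## 4. Proof of Theorem 3

We use the following standard consequences of (S).

* The sequence $c_n$ is regularly varying with index $1/\alpha$. So $g$ is regularly varying with index $\alpha$, and $c_{g(x)}\sim x$ and $g(c_n)\sim n$.
* $V_{\lfloor n\cdot\rfloor}/c_n\Rightarrow Z$ in the Skorokhod space $D[0,1]$ [10].
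* The law of $Z_1$ has a density and has support $\mathbb R$.
* $\mathbb P(0<V_n\le1)\le Cn^{-1/2}$, by the Kolmogorov–Rogozin inequality [11, Chapter III].

### 4.1 The scaling limit of $\Psi$

Extend $w=\omega_1\cdots\omega_n$ periodically, and let $\tilde V$ be the potential of the extension. Since $y_{j-1}/a_j=(y_{j-1}+y_j)/(a_j+b_j)$, on $\{V_n>0\}$ we have
$$(1-e^{-V_n})\,u(w^{(i)})=\sum_{j=i+1}^{i+n}\frac{e^{\tilde V_i-\tilde V_{j-1}}+e^{\tilde V_i-\tilde V_j}}{a_j+b_j},\tag{4.1}$$
where the indices of the rates are read modulo $n$. As $i$ varies, the largest exponent that occurs is $D_n:=\mathcal D(V_{\lfloor n\cdot\rfloor})$. With $B_n=\max_{j\le n}|\log(a_j+b_j)|$, it follows that
$$D_n-B_n\le\log U_n^*\le D_n+B_n+\log(2n)-\log(1-e^{-V_n}).\tag{4.2}$$
The functional $\mathcal D$ is continuous on $D[0,1]$, and $B_n/c_n\to0$ in probability. Hence $\mathbb P(V_n>0)\to\rho$ and, given $V_n>0$,
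$$c_n^{-1}\log U_n^*\Rightarrow\Delta.\tag{4.3}$$

Let $\Psi_x$ be the image of $\Psi$ under the map
$$w\mapsto(z,t)=\big(x^{-1}\log u(w),\ |w|/g(x)\big).$$
Define $\Psi_\infty$ by
$$\int f\,d\Psi_\infty=\rho\int_0^\infty\mathbb Ef(t^{1/\alpha}\Delta,t)\,\frac{dt}t=\gamma\int_0^\infty\mathbb Ef(z,z^\alpha Y)\,\frac{dz}z.\tag{4.4}$$

**Lemma 7.** *For $0<\varepsilon<K<\infty$, the restriction of $\Psi_x$ to $\{\varepsilon<t\le K\}$ converges weakly to that of $\Psi_\infty$ as $x\to\infty$. Moreover, for every $r>0$,*
$$\lim_{\varepsilon\to0}\limsup_{x\to\infty}\Psi_x(z\ge r,\ t\le\varepsilon)=0,\qquad\lim_{K\to\infty}\limsup_{x\to\infty}\Psi_x(z\le r,\ t>K)=0.\tag{4.5}$$

*Proof.* Write $N=g(x)$. If $n/N\to t>0$, then $c_n/x\to t^{1/\alpha}$. The first assertion follows from (4.3) and bounded convergence, on writing the sum that defines $\Psi$ as an integral over $t$.

*Short words.* Let $n\le N$ and let $x$ be large. Suppose that $V_n>0$ and $\log U_n^*\ge rx$. Since $D_n\le2\max_{j\le n}|V_j|$, inequality (4.2) shows that at least one of the following holds:
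$$\max_{j\le n}|V_j|\ge rx/8,\qquad B_n\ge rx/4,\qquad 0<V_n\le\delta_x:=-\log(1-e^{-rx/4}).$$

Let $\theta_n$ be the probability of the first event. Choose $\delta>0$ such that $\mathbb P(\max_{j\le\delta N}|V_j|<rx/16)\ge1/2$ for all large $x$. Splitting the walk into blocks of length $n\le\delta N$ gives $(1-\theta_n)^{\lfloor\delta N/n\rfloor}\ge1/2$. Thus $\theta_n\le2n/(\delta N)$, and for $\varepsilon\le\delta$,
$$\sum_{n\le\varepsilon N}\theta_n/n\le2\varepsilon/\delta.$$

The second event contributes at most $N\,\mathbb P(|\log(a+b)|\ge rx/4)$, which tends to $0$ by (S).

The third contributes at most $\sum_nn^{-1}\mathbb P(0<V_n\le\delta_x)$. Its terms are at most $Cn^{-3/2}$ and $\delta_x\to0$, so it tends to $0$ by dominated convergence. No ladder height condition is needed here.

*Long words.* By (4.1), $\log U_n^*\ge V_i-V_j-\log(a_j+b_j)$ for $0\le i<j\le n$. When $j-i=N$, the right side exceeds $rx$ with probability tending to $\mathbb P(Z_1<-r)>0$. Using disjoint blocks of length $N$, for large $x$ we obtain
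$$\mathbb P(V_n>0,\ \log U_n^*\le rx)\le(1-c)^{\lfloor n/N\rfloor}.$$
So $\Psi_x(z\le r,\,t>K)\le\sum_{j\ge\lfloor K\rfloor}(1-c)^j/j$, which tends to $0$ as $K\to\infty$. ∎

In particular, suppose that $f$ is bounded, is continuous $\Psi_\infty$-almost everywhere, and vanishes unless $z$ lies in a fixed compact subset of $(0,\infty)$. Then
$$\int f\,d\Psi_x\to\int f\,d\Psi_\infty.\tag{4.6}$$

### 4.2 Proof of (a)

For $r>1$, (4.6) gives
$$\Lambda(e^{rx})-\Lambda(e^x)=\Psi_x(1<z\le r)\to\gamma\log r.$$
By Theorem 2(a), $q(e^x)$ is therefore regularly varying with index $-\gamma$. Thus $\Lambda(e^x)\sim\gamma\log x$. Theorem 2(e) now gives $\log L_k\sim k/\gamma$ a.s.

Next,
$$\Lambda(e^x)-\sum_{n\le g(x)}\frac{\mathbb P(V_n>0)}n=\Psi_x(z\le1,\,t>1)-\Psi_x(z>1,\,t\le1).$$
By Lemma 7, both terms on the right stay bounded and converge to their $\Psi_\infty$ values. By (4.4), these values are $\rho\,\mathbb E\log^+Y$ and $\rho\,\mathbb E\log^+(1/Y)$. This proves (1.4).

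### 4.3 Proof of (b)

Apply (3.2) with $U_k=e^x$. By Lemma 6, replacing $\nu$ by $\Psi$ changes that measure by $o(1)$ in total variation as $x\to\infty$. By (a) and Lemma 6,
$$q(e^{zx}-)/q(e^x-)\to z^{-\gamma}$$
locally uniformly in $z\ge1$.

So (4.6) shows that, given the past and $L_k=x$, the law of $(L_{k+1}/x,\ S_{k+1}/g(x))$ converges to the measure $\mathbf 1\{z\ge1\}z^{-\gamma}\Psi_\infty$. By (4.4), this is a probability measure, namely the law of $(\Theta,\Theta^\alpha Y)$.

Since $g(zx)/g(x)\to z^\alpha$ locally uniformly, the conditional law of $(L_{k+1}/L_k,\ S_{k+1}/g(L_{k+1}))$ converges to that of $(\Theta,Y)$ as $x\to\infty$. Finally, $L_k\to\infty$ a.s. Successive conditioning and bounded convergence give the joint statement.

### 4.4 Proof of (c)

Let $\mathcal N(x)$ be the number of particles with $\log(1/|v_n|)\le x$. By Theorem 2(c), it is the total length of the points of $\Pi$ with $u\le e^x$. Thus
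$$\mathbb Ee^{-\beta\mathcal N(x)/g(x)}=\exp\Big(-\int_{\{z\le1\}}(1-e^{-\beta t})\,d\Psi_x\Big).$$
Because $\Psi(|w|=n)\le1/n$, the region $t\le\varepsilon$ contributes at most $\beta\varepsilon$ to the integral. Lemma 7 and (4.4) now give $\mathcal N(x)/g(x)\Rightarrow G$.

The law of $G$ has no atoms, since its Lévy measure is infinite. Therefore, for $z>0$,
$$\mathbb P\big(\log(1/|v_n|)\le zc_n\big)=\mathbb P\big(\mathcal N(zc_n)\ge n\big)\to\mathbb P(G\ge z^{-\alpha}).$$

### 4.5 Proof of (d)

For a centred walk with finite positive variance, the series $\sum_nn^{-1}(\mathbb P(V_n>0)-\frac12)$ converges [12, XVIII.5, Theorem 1]. So (1.4) becomes $\Lambda(e^x)=\log x+\text{const}+o(1)$. The fluctuation results follow from (1.3).

It remains to identify $Y$. Its law is a Brownian functional, so we may compute it with a simple symmetric walk $V$ with steps $\xi_j=\pm1$.

If $V_n>0$, the recursion $x_j=(x_{j-1}-\xi_j)^+$ has exactly one solution with $x_n=x_0\ge0$. It is the descent from the running maximum of the two-sided periodic extension of the walk, so $\max_jx_j=D_n$. This solution holds at $0$ exactly $V_n$ times. Conversely, every closed path of the recursion that holds at least once arises from a unique step sequence with $V_n>0$.

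Let $P_0$ be the transition matrix of the simple walk killed on leaving $\{0,\dots,h-1\}$. Let $P_1$ be the same matrix with an added holding probability $1/2$ at $0$. The bijection above and the eigenvalues of these matrices give
$$\mathbb P(V_n>0,\,D_n<h)=\operatorname{tr}P_1^n-\operatorname{tr}P_0^n=\sum_{m=1}^h\Big[\cos^n\frac{(2m-1)\pi}{2h+1}-\cos^n\frac{m\pi}{h+1}\Big].$$

Let $n,h\to\infty$ with $n/h^2\to y>0$. The bound $\cos\phi\le e^{-\phi^2/2}$ on $[0,\pi/2]$ justifies taking limits term by term from both ends of the sum. For fixed $j$, the two terms with $m=h+1-j$ cancel in the limit. The terms with fixed $m$ sum to $\sum_{m\ge1}(-1)^{m+1}e^{-\pi^2m^2y/8}$. The left side tends to $\frac12\mathbb P(Y>y)$ at continuity points. This proves (1.1). ∎

## 5. Proof of Theorem 4

Put $\bar d_m=\max_{i\le m}d_i$, with $\bar d_0=0$, and
$$\zeta_m=-\log\big(1-e^{V_{T_{m-1}}-V_{T_m}}\big).$$
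The pairs $(d_m,\zeta_m)$ are i.i.d. Condition (1.5) is equivalent to $\mathbb E\log(1+\zeta_1)<\infty$.

Let $Q_m$ be the value of $U_1$ for the environment shifted by $T_m$. For $m\ge1$, let $M_m=\max_{i<T_m}1/|\operatorname{sl}(i,T_m)|$. Every cloud boundary is a ladder epoch. A point $(A_n,y_n)$ lies on the convex minorant exactly when a supporting line passes through it. Hence
$$T_m\in\{\tau_k\}\iff M_m\le Q_m.\tag{5.1}$$

Let $T'$ be the first time after $T_1$ at which $V$ exceeds $V_{T_1}+1$. Put $d'=V_{T_1}-\min_{T_1\le j\le T'}V_j$, which is independent of $\zeta_1$. Formula (1.2) and (UE) give
$$\max(\bar d_m,\zeta_m)-C\le\log M_m\le\bar d_m+\zeta_m+\log T_m+C,\tag{5.2}$$
$$d_1-C\le\log Q_0\le d_1+\min(\zeta_1,d')+\log T'+C.\tag{5.3}$$
For the lower bound in (5.2), take $i$ to be the start of the deepest excursion or of the last one. For (5.3), use $Q_0\ge A_{T_1}$ and the two test indices $j=T_1$ and $j=T'$.

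Write $F(x)=\mathbb P(d_1>x)$. The steps of $V$ are bounded and centred, so optional stopping gives, for $x,t\ge0$,
$$\frac c{1+x}\le F(x)\le\frac C{1+x},\qquad F(x)-F(x+t)\le\frac{C(1+t)}{(1+x)^2},\qquad\mathbb P(d'>x)\le\frac C{1+x}.\tag{5.4}$$
The middle bound uses the strong Markov property at the first passage below $-x$. From there, the walk exceeds $0$ before going below $-x-t$ with probability at most $C(1+t)/(1+x)$.

We have $\sum_{m\ge0}\mathbb P(\bar d_m\le x)=1/F(x)$. By (5.4), this function has bounded increments over unit intervals. So for every interval $I$,
$$\sum_{m\ge0}\mathbb P(\bar d_m\in I)\le C(1+|I|).\tag{5.5}$$

We also use the classical bound $\mathbb P(T_1>n)\le\mathbb P(T'>n)\le Cn^{-1/2}$. Combining it with (5.3), (5.4) and the Borel–Cantelli lemma, we find that a.s., for all large $m$,
$$T_m\le m^5,\qquad\bar d_m\ge m^{3/4},\qquad\log Q_m\le m^2.\tag{5.6}$$

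**Sufficiency.** Assume (1.5).

If $T_m\in\{\tau_k\}\setminus\{h_k\}$, then (5.1) and (5.2) give $d_{m+1}\le\bar d_m\le\log Q_m+C$. The pair $(d_{m+1},Q_m)$ is independent of $\bar d_m$ and has the law of $(d_1,Q_0)$. By (5.3)–(5.5), the expected number of such $m$ is at most
$$C\big(1+\mathbb E\log T'+\mathbb E\min(\zeta_1,d')\big)\le C\big(1+\mathbb E\log(1+\zeta_1)\big)<\infty.$$

If $T_m\in\{h_k\}\setminus\{\tau_k\}$, then (5.1)–(5.3) give
$$\bar d_m<d_{m+1}\le\bar d_m+\zeta_m+\log T_m+C.$$
By (5.4), the probability of this event given the first $m$ excursions is at most
$$\frac{C(1+\log T_m)}{(1+\bar d_m)^2}+C\varphi(\bar d_{m-1},\zeta_m),\qquad\text{where }\ \varphi(x,\zeta)=\min\Big\{\frac1{1+x},\frac\zeta{(1+x)^2}\Big\}.$$
The first term is a.s. summable by (5.6). For the second, independence and (5.5) give
$$\mathbb E\sum_{m\ge1}\varphi(\bar d_{m-1},\zeta_m)\le C\,\mathbb E\sum_{j\ge0}\varphi(j,\zeta_1)\le C\big(1+\mathbb E\log(1+\zeta_1)\big)<\infty.$$
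By the conditional Borel–Cantelli lemma, there are only finitely many such $m$.

**Necessity.** Assume that (1.5) fails. The variables $I_m=\mathbf 1\{\zeta_m>2m^2,\ d_m\le m\}$ are independent, and
$$e_n:=\sum_{m\le n}\frac{\mathbb EI_m}m\ge\sum_{m\le n}\frac{\mathbb P(\zeta_1>2m^2)-F(m)}m\to\infty.$$
Put $\Sigma_n=\sum_{m\le n}m^{-1}I_m\mathbf 1\{\bar d_{m-1}\le m\}$. Since $\mathbb P(\bar d_{m-1}\le m)\ge c$, we have
$$\mathbb E\Sigma_n\ge ce_n,\qquad\mathbb E\Sigma_n^2\le\mathbb E\Big(\sum_{m\le n}I_m/m\Big)^2\le e_n^2+e_n.$$
The Paley–Zygmund inequality gives $\mathbb P(\Sigma_\infty=\infty)>0$. This event is unchanged when finitely many excursions are altered, so it has probability $1$.

Let $E_m=\{\zeta_m>2m^2,\ d_{m+1}>\bar d_m\}$. Its probability given the first $m$ excursions is $\mathbf 1\{\zeta_m>2m^2\}F(\bar d_m)$. These conditional probabilities sum to at least $c\Sigma_\infty=\infty$. So $E_m$ occurs infinitely often a.s.

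On $E_m$ we have $T_m\in\{h_k\}$. If $m$ is also large, then (5.2) and (5.6) give $M_m>Q_m$. By (5.1), $T_m$ is not a cloud boundary. ∎

## 6. Proof of Theorem 5

Put $W=A_{T_1}$, $B=e^{-H}\in(0,1)$ and $\tilde W=W/(1-B)$. Then $A_\infty=W+BR$, where $R$ is a copy of $A_\infty$ that is independent of $(W,B)$. Dominated convergence and independence give, for each $\varepsilon\in(0,1)$,
$$\mathbb P(BR>t)\sim C_0\,\mathbb E[B^\kappa]\,t^{-\kappa},\qquad\mathbb P(\tilde W>\varepsilon t,\ R>\varepsilon t)=o(t^{-\kappa}).\tag{6.1}$$
Consequently,
$$\mathbb P(W>t)+\mathbb P(BR>t)-o(t^{-\kappa})\le\mathbb P(A_\infty>t)\le\mathbb P(W>(1-\varepsilon)t)+\mathbb P(BR>(1-\varepsilon)t)+o(t^{-\kappa}).$$
Letting $t\to\infty$ and then $\varepsilon\to0$ yields $\mathbb P(W>t)\sim C_1t^{-\kappa}$.

Since $U_1=\inf\{A_j/(1-y_j):V_j>0\}$ and $y_j\to0$, we have $W\le U_1\le\min(\tilde W,A_\infty)$. If $U_1>t$ and $W\le(1-\varepsilon)t$, it follows that $\tilde W>t$ and $R>\varepsilon t$. By (6.1), therefore, $q(t)\sim C_1t^{-\kappa}$.

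Thus $\Lambda(t)=\kappa\log t-\log C_1+o(1)$, and Theorem 2(e) gives the fluctuation results. By Theorem 2(b), for $z\ge1$,
$$\mathbb P(s_k/s_{k+1}>z\mid\mathbf w_1,\dots,\mathbf w_k)=\frac{q(zU_k)}{q(U_k-)}\to z^{-\kappa}\quad\text{a.s.}$$
Successive conditioning gives the statement about ratios.

Finally, with $Q_m$ defined as in Section 5,
$$1/|v_n|=\max\{Q_m:T_m<n\}.$$
To see this, let $n\in(\tau_{k-1},\tau_k]$. The ladder epoch $\tau_{k-1}$ contributes the value $U_k$. For any $i<n$, convexity gives $\operatorname{sl}(i,\tau_k)\le s_k$, so no epoch before $n$ contributes more.

Let $W_m\le Q_m$ be the copy of $W$ belonging to the excursion that starts at $T_m$. The $W_m$ are i.i.d. For $t=n^{1/\kappa}/z$,
$$\mathbb P(W_m\le t<Q_m\text{ for some }m<n)\le n\big(q(t)-\mathbb P(W>t)\big)\to0.$$
Also $\#\{m:T_m<n\}\sim n/\mathbb ET_1$ a.s. Bounding this number between $(1\pm\varepsilon)n/\mathbb ET_1$ and letting $\varepsilon\to0$, we obtain
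$$\lim_{n\to\infty}\mathbb P(1/|v_n|\le t)=\lim_{n\to\infty}\big(1-\mathbb P(W>t)\big)^{n/\mathbb ET_1}=\exp(-C_1z^\kappa/\mathbb ET_1).\qquad∎$$

## References

1. M. Menshikov, S. Popov, A. Wade, *Dynamics for exclusion processes with random environments of particle jump rates*, arXiv:2610.03206 (2026).
2. V. Malyshev, M. Menshikov, S. Popov, A. Wade, *Dynamics of finite inhomogeneous particle systems with exclusion interaction*, J. Stat. Phys. 190 (2023), paper 184.
3. M. Menshikov, S. Popov, A. Wade, *Semi-infinite particle systems with exclusion interaction and heterogeneous jump rates*, Probab. Theory Relat. Fields 195 (2026), 73–107.
4. M. Menshikov, S. Popov, A. Wade, *One-dimensional particle clouds with elastic collisions*, arXiv:2509.08430 (2025).
5. R. Juhász, L. Santen, F. Iglói, *Partially asymmetric exclusion models with quenched disorder*, Phys. Rev. Lett. 94 (2005), 010601; arXiv:cond-mat/0404575.
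6. F. Spitzer, *A combinatorial lemma and its application to probability theory*, Trans. Amer. Math. Soc. 82 (1956), 323–339.
7. J. Abramson, J. Pitman, *Concave majorants of random walks and related Poisson processes*, Combin. Probab. Comput. 20 (2011); arXiv:1011.3262.
8. P. Erdős, *On a lemma of Littlewood and Offord*, Bull. Amer. Math. Soc. 51 (1945), 898–902.
9. J. R. Jackson, *Networks of waiting lines*, Oper. Res. 5 (1957), 518–521.
10. A. V. Skorokhod, *Limit theorems for stochastic processes with independent increments*, Theory Probab. Appl. 2 (1957), 138–171.
11. V. V. Petrov, *Sums of Independent Random Variables*, Springer, 1975.
12. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
13. C. M. Goldie, *Implicit renewal theory and tails of solutions of random equations*, Ann. Appl. Probab. 1 (1991), 126–166.
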